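\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\sbool}{\{-1,1\}}
\newcommand{\ent}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\aUC}{\mathsf{aUC}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\dnf}{\mathsf{DNF}}

\title{A simpler proof of the unambiguous-certificate bound\\ on Fourier entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squared Fourier coefficients of a Boolean function $f\colon\cube\to\sbool$ form a probability distribution. Friedgut and Kalai conjectured that its Shannon entropy $\ent(\hat f^2)$ is at most a constant times the total influence of $f$. As a step in this direction, Arunachalam, Chakraborty, Kouck\'y, Saurabh and de Wolf proved that $\ent(\hat f^2)\le 2\cdot\aUC^\oplus(f)$, where $\aUC^\oplus$ is average unambiguous parity-certificate complexity. Their proof uses tensor powers and the asymptotic equipartition property. A recent proof by Paraashar and Saurabh uses Riesz--Thorin interpolation.

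This note makes two contributions:
\begin{enumerate}
\item We prove the same inequality, with the same optimal constant, in two short steps. The only tools are Parseval's identity and the inequality $\ln u\le u-1$.
\item We show that the same two steps give the one-sided bounds for unambiguous $\dnf$s from both earlier papers.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many questions about a Boolean function $f\colon\cube\to\sbool$, in learning theory, complexity theory and combinatorics, come down to how its Fourier weight is distributed (see~\cite{OD14}). The numbers $\hat f(S)^2$, for $S\subseteq[n]$, sum to $1$, so they describe a random subset of $[n]$. The entropy and the mean size of this subset are the \emph{Fourier entropy} and the \emph{total influence} of $f$:
\[
  \ent(\hat f^2):=\sum_{S}\hat f(S)^2\log\frac1{\hat f(S)^2},
  \qquad
  \Inf(f):=\sum_{S}|S|\,\hat f(S)^2 .
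\]
The Fourier Entropy-Influence (FEI) conjecture predicts that the second controls the first.

\begin{conjecture}[Friedgut and Kalai~\cite{FK96}]
For some absolute constant $C$, all Boolean functions $f$ satisfy $\ent(\hat f^2)\le C\cdot\Inf(f)$.
\end{conjecture}

One way to approach the conjecture is to put a combinatorial complexity measure in place of $\Inf(f)$. Partition the cube into subcubes on which $f$ is constant, and take the expected co-dimension of the part that contains a uniformly random input. The least value this can have is the \emph{average unambiguous certificate complexity} $\aUC(f)$, which is at least $\Inf(f)$. Allowing the parts to be affine subspaces over $\mathbb F_2$ gives the parity version $\aUC^\oplus(f)\le\aUC(f)$. Our subject is the main theorem of Arunachalam, Chakraborty, Kouck\'y, Saurabh and de Wolf.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{ACKSW21}}]
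\label{thm:main-intro}
Every $f\colon\cube\to\sbool$ satisfies
\[
  \ent(\hat f^2)\le 2\cdot\aUC^\oplus(f)\le 2\cdot\aUC(f).
\]
\end{theorem}

We review the existing proofs in Section~\ref{sec:prior} and describe ours in Section~\ref{sec:contributions}.

\subsection{Prior work}
\label{sec:prior}

The FEI conjecture has been verified for symmetric functions~\cite{OWZ11}, read-once formulas~\cite{OT13,CKLS16} and bounded-read decision trees~\cite{WWW14}, and a recent preprint treats linear threshold functions~\cite{Shm26}. For arbitrary $f$, Chakraborty et al.~\cite{CKLS16} bounded the entropy by the average depth of a parity decision tree, up to a constant factor. The leaves of such a tree form an affine partition, so Theorem~\ref{thm:main-intro} extends their result.

We know of two proofs of Theorem~\ref{thm:main-intro}. The original one~\cite{ACKSW21} passes to the product of $M$ independent copies of $f$. It uses the asymptotic equipartition property (AEP) to select typical product certificates, counts the coefficients that these can affect, and bounds the weight of all other coefficients by Parseval's identity. It then splits the entropy accordingly and removes the error terms by letting $M\to\infty$.

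The second and shorter proof is due to Paraashar and Saurabh~\cite{PS26}. For a sum $f=\sum_i g_i$ of nonzero pairwise orthogonal functions, with $p_i=\|g_i\|_2^2$ and $L_i=\|\hat g_i\|_1$, they deduce from the Riesz--Thorin theorem that
\[
  \sum_S|\hat f(S)|^r\le\sum_i L_i^{2-r}p_i^{r-1}\qquad(1\le r\le2).
\]
Differentiating at $r=2$ gives $\ent(\hat f^2)\le2\sum_ip_i\log(L_i/p_i)$, and Theorem~\ref{thm:main-intro} is the case in which the $g_i$ are signed indicators of affine subspaces. Their method also handles nonnegative combinations of overlapping subspaces, which we do not treat here.

\subsection{Our contributions}
\label{sec:contributions}

\paragraph{A simpler proof.}
Give each set $S$ a \emph{level} $\ell(S)$: the least co-dimension of a part whose indicator has a nonzero Fourier coefficient at $S$. We show that
\[
  \ent(\hat f^2)\ \le\ 2\sum_S\hat f(S)^2\,\ell(S)\ \le\ 2\cdot(\text{average co-dimension of the partition}).
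\]
The first inequality holds because the numbers $4^{-\ell(S)}$ sum to at most $1$. The second holds because deleting the parts of co-dimension at most $t$ does not change any coefficient of level greater than $t$. The argument works with $f$ itself and with finite sums. It needs no tensor powers, limits, interpolation or differentiation, and Section~\ref{sec:main} gives it in full.

The ingredients have precedents. Wan, Wright and Wu~\cite{WWW14} viewed Fourier entropy as a coding problem, and encoded $S$ by a path in a decision tree together with one bit for each variable on the path. Our $2\ell(S)$ is the length of the analogous code for a partition: $\ell(S)$ bits name a part, and $\ell(S)$ more name one of its coefficients. The Parseval estimate in our second step is the one that~\cite{ACKSW21} applies to atypical certificates, and it is familiar from the truncation of decision trees~\cite[Chapter~3]{OD14}. A separate argument in~\cite{PS26} groups coefficients by the first of a sequence of approximations that captures them, and obtains entropy bounds up to constant factors. What we add is the observation that charging $S$ to its cheapest part, and using the Parseval estimate at every threshold $t$, gives the exact bound with no error term to remove.

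\paragraph{Extension to unambiguous $\dnf$s.}
An unambiguous $\dnf$ partitions only $f^{-1}(-1)$. The two known bounds for this setting follow from the same argument.

\begin{theorem}
\label{thm:dnf-intro}
Let $f\colon\cube\to\sbool$, and let $f^{-1}(-1)$ be partitioned into affine subspaces $C_1,\dots,C_m$ of co-dimensions $k_1,\dots,k_m$, where $m\ge1$. Put $A:=\sum_ik_i2^{-k_i}$, $K:=\max_ik_i$ and $p:=\Pr_x[f(x)=1]$. Then
\[
  \text{\rm(i)}\quad \ent(\hat f^2)\le2(A+pK),
  \qquad\qquad
  \text{\rm(ii)}\quad \ent(\hat f^2)\le8A .
\]
\end{theorem}

Part (i) is~\cite[Theorem~1.7]{ACKSW21}, whose proof relies on a strong form of the AEP. Part (ii) is due to~\cite{PS26}, who state it as $O(A)$; their argument also yields the constant $8$. Applying the theorem to $-f$ gives the corresponding bounds for partitions of $f^{-1}(1)$.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation and records two standard facts. Section~\ref{sec:main} proves Theorem~\ref{thm:main-intro} and then Theorem~\ref{thm:dnf-intro}. Section~\ref{sec:conclusion} closes with a question that the argument leaves open.

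\section{Preliminaries}
\label{sec:prelims}

\paragraph{Notation.}
We write $\log$ for the logarithm to base $2$, with $0\log\frac10=0$. Inputs $x\in\cube$ are uniformly distributed. A set $C\subseteq\cube$ has $\{0,1\}$-valued indicator $\one_C$ and \emph{density} $\E[\one_C]$.

\paragraph{Fourier analysis.}
The characters $\chi_S(x)=\prod_{j\in S}x_j$ are orthonormal. Each $g\colon\cube\to\mathbb R$ therefore has a unique expansion $g=\sum_S\hat g(S)\chi_S$, and \emph{Parseval's identity} $\sum_S\hat g(S)^2=\E[g^2]$ holds. We put $\supp(\hat g):=\{S:\hat g(S)\ne0\}$. We define $\ent(\hat g^2)$ by the formula in Section~\ref{sec:intro}, whether or not $\E[g^2]=1$.

\paragraph{Unambiguous certificate complexity.}
An \emph{affine subspace of co-dimension $k$} is a set
\[
  C=\{x\in\cube:\chi_{T_j}(x)=b_j\text{ for all }j\in[k]\},
\]
where $b_j\in\sbool$ and the indicator vectors of $T_1,\dots,T_k$ are linearly independent over $\mathbb F_2$. It is a subcube if all the $T_j$ can be taken to be singletons.

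\begin{fact}
\label{fact:affine}
An affine subspace $C$ of co-dimension $k$ has density $2^{-k}$. Its indicator has exactly $2^k$ nonzero Fourier coefficients, each equal to $\pm2^{-k}$.
\end{fact}
\begin{proof}
Expand $\one_C=\prod_{j=1}^k\frac12(1+b_j\chi_{T_j})$. By linear independence the $2^k$ resulting characters are distinct, and the constant one has coefficient $2^{-k}$.
\end{proof}

An \emph{unambiguous parity-certificate} for $f$ is a partition of $\cube$ into affine subspaces, on each of which $f$ is constant. If the parts have co-dimensions $k_1,\dots,k_m$, its \emph{average co-dimension} is $\sum_ik_i2^{-k_i}$. The minimum over all such partitions is $\aUC^\oplus(f)$, and the minimum over those made of subcubes is $\aUC(f)$.

\paragraph{Information theory.}
We need only the following.

\begin{fact}[Gibbs' inequality]
\label{fact:gibbs}
If $P$ and $Q$ are positive functions on a finite set and $\sum_SQ(S)\le\sum_SP(S)$, then $\sum_SP(S)\log\frac1{P(S)}\le\sum_SP(S)\log\frac1{Q(S)}$.
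\end{fact}
\begin{proof}
Since $\ln u\le u-1$, we have $\sum_SP(S)\ln\frac{Q(S)}{P(S)}\le\sum_S\bigl(Q(S)-P(S)\bigr)\le0$.
\end{proof}

\section{Simpler proofs of the bounds on Fourier entropy}
\label{sec:main}

\subsection{Average unambiguous parity-certificate complexity}

Affine subspaces are no harder to handle than subcubes, so we go directly to the parity version.

\begin{theorem}[Restatement of Theorem~\ref{thm:main-intro}]
\label{thm:main}
Every $f\colon\cube\to\sbool$ satisfies
\[
  \ent(\hat f^2)\le2\cdot\aUC^\oplus(f).
\]
\end{theorem}

\begin{proof}
Write $f=\sum_{i}\sigma_i\one_{C_i}$, where $C_1,\dots,C_m$ is an optimal unambiguous parity-certificate and $\sigma_i\in\sbool$. Let $k_i$ be the co-dimension of $C_i$, let $p_i$ be its density, and let $V_i:=\supp(\widehat{\one_{C_i}})$. By Fact~\ref{fact:affine}, $p_i=2^{-k_i}$ and $|V_i|=2^{k_i}$.

Throughout the proof $S$ ranges over $\supp(\hat f)$. Each such $S$ lies in some $V_i$, so we may define
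\[
  \ell(S):=\min\{k_i: S\in V_i\}.
\]

\begin{claim}
\label{claim:gibbs}
$\ent(\hat f^2)\le2\sum_S\hat f(S)^2\,\ell(S)$.
\end{claim}
\begin{proof}[Proof of Claim]
Each $S$ lies in a set $V_i$ with $k_i=\ell(S)$. Hence
\begin{equation}
\label{eq:count}
  \sum_S4^{-\ell(S)}\ \le\ \sum_i|V_i|\,4^{-k_i}\ =\ \sum_ip_i\ =\ \E[f^2]\ =\ \sum_S\hat f(S)^2 .
\end{equation}
Apply Fact~\ref{fact:gibbs} with $P(S)=\hat f(S)^2$ and $Q(S)=4^{-\ell(S)}$.
\end{proof}

\begin{claim}
\label{claim:tails}
$\sum_S\hat f(S)^2\,\ell(S)\le\sum_ip_ik_i$.
\end{claim}
\begin{proof}[Proof of Claim]
For an integer $t\ge0$, let $f_t:=\sum_{i:\,k_i>t}\sigma_i\one_{C_i}$. If $\ell(S)>t$, then $S$ lies in no $V_i$ with $k_i\le t$, so $\hat f(S)=\widehat{f_t}(S)$. By Parseval's identity and the disjointness of the $C_i$,
\begin{equation}
\label{eq:tails}
  \sum_{S:\,\ell(S)>t}\hat f(S)^2\ \le\ \E[f_t^2]\ =\sum_{i:\,k_i>t}p_i .
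\end{equation}
Sum over $t\ge0$. Each $S$ is counted $\ell(S)$ times on the left, and each $i$ is counted $k_i$ times on the right.
\end{proof}

The two claims give $\ent(\hat f^2)\le2\sum_ip_ik_i=2\cdot\aUC^\oplus(f)$.
\end{proof}

\begin{remark}
The constant $2$ is optimal even for subcubes, as the usual addressing function shows. With $a$ address bits and $2^a$ data bits it has $4^a$ Fourier coefficients of magnitude $2^{-a}$, so its entropy is $2a$. Reading the address and then one data bit shows that $\aUC\le a+1$.
\end{remark}

\subsection{Extension to unambiguous \texorpdfstring{$\dnf$s}{DNFs}}

We first record what the proof above actually uses.

\begin{proposition}
\label{prop:general}
Let $g=\sum_i\sigma_i\one_{C_i}$, where $\sigma_i\in\sbool$ and the sets $C_i\subseteq\cube$ are pairwise disjoint, with densities $p_i$. Let $k_i\ge0$ be integers such that $\one_{C_i}$ has at most $4^{k_i}p_i$ nonzero Fourier coefficients. Then $\ent(\hat g^2)\le2\sum_ip_ik_i$.
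\end{proposition}
\begin{proof}
Define $V_i$ and $\ell$ as before, with $g$ in place of $f$. In Eq.~\eqref{eq:count} the first equality becomes $\le$, by hypothesis, and $\sum_ip_i=\E[g^2]$ holds by disjointness. Nothing else in the proofs of Claims~\ref{claim:gibbs} and~\ref{claim:tails} changes.
\end{proof}

By Fact~\ref{fact:affine}, an affine subspace meets the hypothesis with $k_i$ equal to its co-dimension.

\begin{proof}[Proof of Theorem~\ref{thm:dnf-intro}]
\emph{Part (i).} Let $C_0:=f^{-1}(1)$, which has density $p$. By Fact~\ref{fact:affine}, the Fourier coefficients of $\one_{C_0}=1-\sum_{i=1}^m\one_{C_i}$ are integer multiples of $2^{-K}$. Their squares sum to $p$, so at most $4^Kp$ of them are nonzero. Apply Proposition~\ref{prop:general} to $f=\one_{C_0}-\sum_{i=1}^m\one_{C_i}$, with $k_0:=K$.

\emph{Part (ii).} Let $g:=(1-f)/2=\sum_{i=1}^m\one_{C_i}$. Proposition~\ref{prop:general} gives $\ent(\hat g^2)\le2A$. It remains to show that $\ent(\hat f^2)\le4\,\ent(\hat g^2)$, a comparison that also appears in~\cite{PS26}. Put $v:=\sum_{S\ne\emptyset}\hat f(S)^2$. For $S\ne\emptyset$ we have $\hat f(S)^2=4\hat g(S)^2$, and the empty set contributes a nonnegative term to $\ent(\hat g^2)$. Hence
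\[
  \ent(\hat f^2)\ \le\ (1-v)\log\frac1{1-v}+4\,\ent(\hat g^2)-2v .
\]
Finally, $\ln u\le u-1$ gives $(1-v)\log\frac1{1-v}\le v\log e\le2v$.
\end{proof}

\begin{remark}
The constant $8$ is optimal too. For the AND of $k$ bits we can take $A=k2^{-k}$, while the nonempty sets alone contribute $(2^k-1)\,4^{1-k}(2k-2)=(8-o(1))A$ to the entropy.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The bound $\ent(\hat f^2)\le2\cdot\aUC^\oplus(f)$ follows from one count, Eq.~\eqref{eq:count}, and one application of Parseval's identity, Eq.~\eqref{eq:tails}. Both rely on the certificates being disjoint. Arunachalam et al.~\cite{ACKSW21} asked whether every $\dnf$ of width $w$, with overlapping terms allowed, has Fourier entropy $O(w)$, and showed that this would imply Mansour's conjecture for constant error. Our argument does not answer their question. By Fact~\ref{fact:gibbs}, it would suffice to find, for such a $\dnf$, a level function $\ell$ with $\sum_S4^{-\ell(S)}\le1$ whose mean under the Fourier distribution is $O(w)$.

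\begin{thebibliography}{9}

\bibitem{ACKSW21}
S.~Arunachalam, S.~Chakraborty, M.~Kouck\'y, N.~Saurabh and R.~de Wolf.
Improved bounds on Fourier entropy and min-entropy.
\emph{ACM Transactions on Computation Theory} 13(4), Article 22, 2021. arXiv:1809.09819.

\bibitem{CKLS16}
S.~Chakraborty, R.~Kulkarni, S.~V. Lokam and N.~Saurabh.
Upper bounds on Fourier entropy.
\emph{Theoretical Computer Science} 654:92--112, 2016.

\bibitem{FK96}
E.~Friedgut and G.~Kalai.
Every monotone graph property has a sharp threshold.
\emph{Proceedings of the American Mathematical Society} 124(10):2993--3002, 1996.

\bibitem{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{OT13}
R.~O'Donnell and L.-Y. Tan.
A composition theorem for the Fourier Entropy-Influence conjecture.
In \emph{Proceedings of ICALP}, 2013.

\bibitem{OWZ11}
R.~O'Donnell, J.~Wright and Y.~Zhou.
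The Fourier Entropy-Influence conjecture for certain classes of Boolean functions.
In \emph{Proceedings of ICALP}, 2011.

\bibitem{PS26}
M.~Paraashar and N.~Saurabh.
Fourier entropy bounds via approximations.
arXiv:2611.06451, 2026.

\bibitem{Shm26}
Y.~Shmalo.
Fourier entropy of threshold functions and their compositions.
arXiv:2610.16069, 2026.

\bibitem{WWW14}
A.~Wan, J.~Wright and C.~Wu.
Decision trees, protocols, and the Fourier Entropy-Influence conjecture.
In \emph{Proceedings of ITCS}, 2014. arXiv:1312.3003.

\end{thebibliography}

\end{document}
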